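\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\length}{length}

\title{$\K_1$-regular normal surfaces are regular}
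\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a normal excellent ring, of any characteristic.
We prove that if $\K_1(R) \to \K_1(R[t_1,\dots,t_r])$ is bijective for all $r$, then $R$ is regular in codimension two.
This answers a question of Shen, and implies that every $\K_2$-regular excellent ring of dimension two is regular.
The appendix exhibits a normal $\K_1$-regular threefold which is not a local complete intersection.
\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\parskip 0.6em

Let $R$ be a commutative noetherian ring.
Following Bass, $R$ is called \emph{$\K_n$-regular} if the map
\[ \K_n(R) \to \K_n(R[t_1,\dots,t_r]) \]
is bijective for every $r$.
Regular rings are $\K_n$-regular for all $n$.

\emph{Vorst's conjecture} predicts a converse: a $\K_{d+1}$-regular algebra of dimension $d$, essentially of finite type over a field, should be regular.
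Vorst proved this for $d=1$ \cite{Vorst1,Vorst2}, and Corti\~nas, Haesemeyer and Weibel proved it in characteristic zero \cite{CHW}.
In characteristic $p$ it is known with $d$ replaced by an invariant that also counts the imperfection of the residue fields (see \cite{GH,KST}).
Kerz, Strunk and Tamme also treated certain curves in mixed characteristic, and asked about excellent rings in general \cite{KST}.

For $d>1$ the bound $d+1$ does not appear to be the right one.
Haesemeyer and Weibel showed that $\K_2$-regular affine algebras in characteristic zero are normal, and raised the question whether $\K_2$-regularity forces regularity \cite{HW}.
For surfaces one can hope for still more.
Shen proved that a normal $\K_1$-regular affine complex surface is smooth if it is a local complete intersection, observed that the same holds for cones over smooth curves, and asked whether there is any singular example \cite[Thm.~B, Rem.~5.8]{Shen}.
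Toric and finite quotient singularities have since been studied in \cite{HHW,SS}.
We show that there is no such example, in any characteristic:

\begin{thmX}\label{thm:one}
Let $R$ be a normal excellent ring.
If $R$ is $\K_1$-regular, then $R_{\mathfrak p}$ is regular for every prime $\mathfrak p$ of height at most two.
\end{thmX}

One degree higher, the normality hypothesis can be dropped.
This settles the question of Haesemeyer and Weibel in dimension two.

\begin{thmX}\label{thm:two}
Let $R$ be an excellent ring.
If $R$ is $\K_2$-regular, then $R_{\mathfrak p}$ is regular for every prime $\mathfrak p$ of height at most two.
\end{thmX}

Mixed characteristic and imperfect residue fields are allowed in both statements.
We do not know whether $\K_2$-regularity implies regularity in all dimensions.

As in \cite{CHW,KST}, we use cdh descent for the fibre of the trace map to pass from K-theory to Hochschild homology.
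We take the latter relative to a regular ring surjecting onto $R$, so that no ground field is needed.
The main new step is a Riemann--Roch computation on a resolution.
It shows that the embedding dimension of a $\K_1$-regular normal surface singularity is at least twice its multiplicity, which is possible only at a regular point.

Theorem~\ref{thm:one} is sharp.
Normal affine toric surfaces are $\K_0$-regular, and the non-normal surface $xyz=0$ is $\K_1$-regular (see \cite[Rem.~5.8]{Shen}).
The conclusion also fails in codimension three, by the following example from the appendix.

\begin{thmX}\label{thm:three}
Let $R$ be the anticanonical ring of the split quintic del Pezzo surface over a field $F$ of characteristic zero.
Then $R$ is normal of dimension three and $\K_1$-regular, but is not a local complete intersection.
Moreover, $\Omega^1_{R/F} \to H^0_\cdh(R,\Omega^1_{-/F})$ is bijective.
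\end{thmX}

According to \cite[Rem.~5.7]{Shen}, no variety with the last property was known outside the class of local complete intersections.

\section{Descent along a resolution}

We index homologically, and call a spectrum or complex \emph{$n$-connective} if $\pi_i=0$ for $i<n$.
Recall that $\K_n$-regularity implies $\K_{n-1}$-regularity and passes to localizations (see \cite{Vorst1}, \cite[V.8]{Kbook}).
For reduced noetherian rings it also passes to \'etale extensions \cite{vdK}.
If $R$ is $\K_n$-regular, then the fibre of $\K(R) \to \KH(R)$ is $(n+1)$-connective \cite[IV.12]{Kbook}.

\begin{lem}\label{lem:complete}
Let $R$ be a $\K_n$-regular excellent local ring with regular punctured spectrum.
Then $\widehat R$ has the same properties.
\end{lem}
\begin{proof}
The punctured spectrum of $\widehat R$ is regular by excellence.
For both rings, the failure of polynomial invariance is therefore the same as for K-theory with supports over the closed point.
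K-theory with these supports is unchanged by $R[t_1,\dots,t_r] \to \widehat R[t_1,\dots,t_r]$, by \cite[Prop.~3.19, Thm.~7.1]{TT}.
\end{proof}

Until the end of Section~\ref{sec:one}, let $(R,\m,k)$ be a complete normal local domain of dimension two.
Put $V=\m/\m^2$ and $N=\dim_k V$.
By the Cohen structure theorem we can write $R=A/I$ with $A$ regular local of dimension $N$.

By \cite{Lipman} and embedded resolution of curves, there is a projective birational morphism $Y \to \Spec R$, invertible over the punctured spectrum, with the following properties.
The scheme $Y$ is regular, $\m\cO_Y=\cO_Y(-Z)$ for a divisor $Z=\sum z_iE_i$, and $E=\sum E_i$ has strict normal crossings.
The $E_i$ are thus regular projective curves over $k$, not necessarily smooth.
Write $P=\coprod_{i<j}E_i\cap E_j$.
Since the fibres of $Y \to \Spec R$ have dimension at most one, $H^q(Y,-)$ vanishes on coherent sheaves for $q\ge 2$, and $H^1(Y,-)$ is right exact.

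For a Zariski sheaf of spectra $\Phi$ on $A$-schemes, set
\begin{align*}
\Phi(E_\bullet) &= \Fib\Big(\bigoplus\nolimits_i \Phi(E_i) \to \Phi(P)\Big),\\
\Phi^+ &= \Phi(Y)\times_{\Phi(E_\bullet)}\Phi(k),\\
\Phi^\flat &= \Fib(\Phi(R) \to \Phi^+),
\end{align*}
where the first arrow is the difference of the two restrictions.
Both $Y \to \Spec R$ and $\coprod E_i \to E$ are abstract blow-ups, so $\Phi^\flat=0$ when $\Phi$ satisfies cdh descent.
Fixing a finite affine cover of $Y$ expresses $\Phi^\flat$ as a finite limit of values of $\Phi$ on $A$-algebras.
We use this expression to define $\Phi^\flat$ for any functor $\Phi$ on $A$-algebras.
The construction is exact and commutes with colimits in $\Phi$.

\begin{prop}\label{prop:hh}
If $R$ is $\K_1$-regular, then $\HH(-/A)^\flat$ is $1$-connective.
\end{prop}
\begin{proof}
For a simplicial commutative ring $S$, write $\Phi_S=\Phi(-\otimes^{\mathbf L}_\Z S)$.
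Suppose first that $S=\Z[t_1,\dots,t_r]$.
Then $\KH_S^\flat=0$ by cdh descent, and $\K_S=\KH_S$ on the regular schemes $Y$, $E_i$, $P$ and $\Spec k$.
Hence
\begin{equation}\label{eq:poly}
\K_S^\flat \simeq \Fib\big(\K(R\otimes S) \to \KH(R\otimes S)\big)
\quad\text{is $2$-connective.}
\end{equation}

Let $\Lambda$ be the mod $p$ Moore spectrum if $k$ has characteristic $p>0$, and let $\Lambda=\Q$ otherwise.
We claim that $S \mapsto \K_S^\flat\otimes\Lambda$ commutes with geometric realizations.

The fibre of $\K \to \TC$ is a truncating invariant \cite{DGM}, and remains so after tensoring the argument with $S$.
Truncating invariants satisfy cdh descent \cite[Thm.~E]{LT}, so $\K_S^\flat\simeq\TC_S^\flat$.
Now $\THH$ commutes with geometric realizations, and $\TC/p$ commutes with colimits of connective cyclotomic spectra \cite[Thm.~G]{CMM}.
This proves the claim when $k$ has characteristic $p$.
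When $k$ has characteristic zero, all rings in the diagram are $\Q$-algebras.
Both $\mathrm{HP}(-/\Q)$ and the fibre of $\K\otimes\Q \to \mathrm{HC}^-(-/\Q)$ are truncating \cite{Goodwillie1,Goodwillie2}.
Thus $\K_S^\flat\otimes\Q \simeq \mathrm{HC}(-/\Q)_S^\flat[1]$, and the claim follows again.

Apply the claim to the trivial square-zero extension $S_m=\Z\oplus\Z[m]$, for $m\ge1$.
It is obtained from $\Z$ by attaching cells of dimension at least $m$, finitely many in each dimension.
It is therefore the realization of a simplicial ring $T_\bullet$ whose terms are finitely generated polynomial rings, with $T_j=\Z$ for $j<m$.
By \eqref{eq:poly}, the cofibre of
\[ \K^\flat\otimes\Lambda \to \K^\flat_{S_m}\otimes\Lambda \]
is the realization of a simplicial spectrum whose terms are $2$-connective and vanish in degrees $j<m$.
So this cofibre is $(m+2)$-connective.

The theorem of Dundas and McCarthy \cite{DM} gives an equivalence
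\[ \THH(B) \simeq \varinjlim_m \big(\K(B\oplus B[m])/\K(B)\big)[-m-1], \]
natural in the ring $B$.
It follows that $\THH^\flat\otimes\Lambda$ is $1$-connective.
Since
\[ \HH(-/A)^\flat \simeq \THH^\flat\otimes_{\THH(A)}A, \]
the same holds for $\HH(-/A)^\flat\otimes\Lambda$.
If $\Lambda=\Q$ we are done.
Otherwise, note that the homotopy groups of $\HH(-/A)^\flat$ are finitely generated $A$-modules, because all the schemes involved are proper over $A$.
Those in degrees $\le0$ vanish modulo $p$, hence vanish by Nakayama's lemma.
\end{proof}

Write $L=L_{-/A}$ for the cotangent complex.

\begin{cor}\label{cor:van}
If $R$ is $\K_1$-regular, then $H^1(Y,\cO_Y(-E))=0$ and $\pi_0L^+=0$.
\end{cor}
\begin{proof}
Consider the Hochschild--Kostant--Rosenberg filtration on $\HH(-/A)$ (see \cite[\S2.2]{BMS}).
Its graded pieces are $(\wedge^jL)[j]$.
On affines, $\Fil^2$ is $2$-connective with $\pi_2=\Omega^2_{-/A}$.
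The unit $\cO \to \HH$ gives a splitting $\HH/\Fil^2\simeq\cO\oplus L[1]$.

We first check that $(\Fil^2)^+$ is $1$-connective.
It is an extension of $\Fil^2(k)$ by $R\Gamma(Y,\cF)$, where $\cF$ is the fibre of the map of sheaves $\Fil^2_Y \to \Fil^2_{E_\bullet}$.
Closed immersions induce surjections on $\Omega^2$.
Hence $\Fil^2_{E_\bullet}$ is $2$-connective, $\cF$ is $1$-connective, and $\pi_1\cF$ is supported on $P$.
The homotopy sheaves of $\cF$ are coherent and $H^1(Y,\pi_1\cF)=0$, so $R\Gamma(Y,\cF)$ is $1$-connective.

Thus $(\Fil^2)^\flat$ is $0$-connective.
By Proposition~\ref{prop:hh}, $\cO^\flat\oplus L^\flat[1]$ is $1$-connective.
Since $R$ is discrete and $\pi_0L_{R/A}=0$, we get $\pi_{-1}\cO^+=0$ and $\pi_0L^+=0$.
Finally, the normal crossings condition gives $\cO(E_\bullet)=R\Gamma(E,\cO_E)$, so there is an exact triangle
\[ R\Gamma(Y,\cO_Y(-E)) \to \cO^+ \to k. \]
The second map is surjective on $\pi_0$, so $\pi_{-1}\cO^+=H^1(Y,\cO_Y(-E))$.
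\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

We keep the notation above.
We will construct a sheaf $\cK$ on $Y$ and estimate the Euler characteristic of $\cK|_Z$ in two ways.
The upper bound holds for every singularity, and the lower bound uses Corollary~\ref{cor:van}.

\subsection{A conormal sheaf on the resolution}

For $B=A$ or $B=k$, consider the complex of sheaves on $Y$
\[ L_{E_\bullet/B}=\Fib\Big(\bigoplus\nolimits_i L_{E_i/B} \to L_{P/B}\Big). \]
Since $L_{k/A}=V[1]$, transitivity gives an exact triangle
\[ V\otimes_k\cO_E[1] \to L_{E_\bullet/A} \to L_{E_\bullet/k}. \]
Define
\begin{equation}\label{eq:M}
\cM=\Fib(L_{Y/A} \to L_{E_\bullet/k})
\simeq L_{Y/A}\times_{L_{E_\bullet/A}}\big(V\otimes_k\cO_E[1]\big),
\qquad \cK=\pi_1\cM.
\end{equation}
The second projection induces a map
\[ \varphi:\cK \to V\otimes_k\cO_E. \]

A morphism of finite type between regular schemes is a local complete intersection.
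So $L_{Y/A}$, $L_{E_i/k}$ and $L_{P/k}$ are perfect of Tor-amplitude $[0,1]$ on $Y$, $E_i$ and $P$, respectively.
It follows that $\pi_j\cM=0$ for $j>1$, and that $\cK$ is a subsheaf of the torsion-free sheaf $\pi_1L_{Y/A}$.
Away from $E$ we have $\cM=(I/I^2)[1]$.
Thus $\cK$ is torsion-free of rank $N-2$, and the other homotopy sheaves of $\cM$ are supported on $E$.
Those in negative degrees are supported on $P$, because $\Omega^1_{Y/A} \to \Omega^1_{E_i/k}$ is surjective.

The next lemma is an analogue of the standard lower bound for Mather discrepancies, valid without any separability hypothesis.

\begin{lem}\label{lem:length}
The length of $\pi_0\cM$ at the generic point $\eta$ of $E_i$ is at least $2(z_i-1)$.
\end{lem}
\begin{proof}
Put $z=z_i$, $O=\cO_{Y,\eta}$ and $B=O/\m O$, and let $\kappa$ be the residue field of $O$.
Then $B$ is a $k$-algebra of length $z$ over itself, and $\cM_\eta$ is the fibre of the composite
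\[ L_{O/A} \to L_{B/k} \to L_{\kappa/k}. \]
Both maps are surjective on $\pi_0$, so both have $0$-connective fibre.
If $Q$ is the fibre of the second, then $\pi_0\cM_\eta$ therefore surjects onto $\pi_0Q$.

The curves $Z$ and $E_i$ are local complete intersections over $k$.
Thus $L_{B/k}$ and $L_{\kappa/k}$ are perfect of rank one and Tor-amplitude $[0,1]$, over $B$ and $\kappa$ respectively.
Taking Euler characteristics gives
\[ \length\pi_0Q=z-1+\length\pi_1Q,
\qquad \pi_1Q=\ker(\pi_1L_{B/k} \to \pi_1L_{\kappa/k}). \]

Let $\mathbf F$ be the prime field of $k$.
As $\mathbf F$ is perfect, $L_{k/\mathbf F}$ and $L_{\kappa/\mathbf F}$ are concentrated in degree zero.
The first fact shows that $\pi_1L_{B/\mathbf F}$ injects into $\pi_1L_{B/k}$, and the second that its image lies in $\pi_1Q$.
By the Cohen structure theorem, $B\simeq\kappa[t]/(t^z)$ as a ring.
Hence $\pi_1L_{B/\mathbf F}$ is the annihilator of $zt^{z-1}$ in $B$.
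This contains $tB$, which has length $z-1$.
\end{proof}

\subsection{Two estimates}

We compute degrees and Euler characteristics over $k$, and write $h^1$ for the length of $H^1$ as an $R$-module.
Since $\cO_Y(-Z)$ is globally generated, $E_i\cdot Z\le0$ for all $i$.
The projection formula for the map from $Y$ to the blow-up of $\m$ shows that
\[ e=-Z\cdot Z \]
is the multiplicity of $R$.

\begin{prop}\label{prop:upper}
We have $\chi(\cK|_Z)\le N\chi(\cO_Z)-2e$.
\end{prop}
\begin{proof}
Write $\det L_{Y/A}=\cO_Y(K_Y)$.
By transitivity, the dualizing sheaf $\det L_{Z/k}$ of $Z$ is isomorphic to $\cO_Z(K_Y+Z)$.
Therefore
\[ K_Y\cdot Z=e-2\chi(\cO_Z). \]

Each $L_{E_i/k}$ has rank one on $E_i$, so its determinant as a complex on $Y$ is $\cO_Y(E_i)$.
Thus $c_1(\cM)=K_Y-E$.
On the other hand $c_1(\cM)=D-c_1(\cK)$, where $D$ is the divisor of the torsion sheaf $\pi_0\cM$.
Lemma~\ref{lem:length} gives $D\ge2(Z-E)$, and hence $D+E\ge 2Z-E\ge Z$.
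Consequently
\[ c_1(\cK)\cdot Z=(D+E)\cdot Z-K_Y\cdot Z\le-2e+2\chi(\cO_Z). \]
As $\cK$ is torsion-free, $\cK|_Z$ agrees with the derived restriction.
Riemann--Roch on $Z$ now gives
\[ \chi(\cK|_Z)=(N-2)\chi(\cO_Z)+c_1(\cK)\cdot Z\le N\chi(\cO_Z)-2e. \qedhere \]
\end{proof}

For the cone over a smooth projective curve, $\cK|_Z$ is the conormal bundle of the curve twisted by $\cO(1)$.
The estimate is then an equality, equivalent to the classical formula for the class of the curve.

\begin{prop}\label{prop:lower}
If $R$ is $\K_1$-regular, then $\chi(\cK|_Z)\ge N\chi(\cO_Z)-N$.
\end{prop}
\begin{proof}
Put $g=h^1(\cO_E)$ and $g'=h^1(\cO_E(-Z))$.
We have $H^0(\cO_Y)=R$ by normality, and $H^1(\cO_Y(-E))=0$ by Corollary~\ref{cor:van}.
Hence $H^0(\cO_E)=k$ and $h^1(\cO_Y)=g$.
The sheaf $\cO_Y(-E-Z)$ is a quotient of $\cO_Y(-E)^{\oplus N}$, so its $H^1$ also vanishes, and $h^1(\cO_Y(-Z))=g'$.
Since $H^0(\cO_Y(-Z))=\m$, we obtain
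\begin{equation}\label{eq:chi}
\chi(\cO_Z)=1+g'-g.
\end{equation}

By \eqref{eq:M} and the equality $H^0(\cO_E)=k$,
\[ L^+\simeq R\Gamma(Y,\cM)\times_{V\otimes R\Gamma(\cO_E)[1]}V[1]
\simeq\Fib\big(R\Gamma(Y,\cM) \to V\otimes_k H^1(\cO_E)\big), \]
with the last term in degree zero.
Thus the vanishing of $\pi_0L^+$ says that $\pi_0R\Gamma(Y,\cM)$ injects into $V\otimes_k H^1(\cO_E)$.
The cofibre of $\cK[1] \to \cM$ has no homotopy in positive degrees, so $H^1(\cK)$ injects into $\pi_0R\Gamma(Y,\cM)$.
We conclude that $H^1(\varphi)$ is injective.

Let $\cC$ be the cokernel of $\varphi$, a coherent sheaf on $E$.
Right exactness of $H^1$ gives
\[ h^1(\cK)=Ng-h^1(\cC),
\qquad h^1(\cK(-Z))\ge Ng'-h^1(\cC(-Z)). \]
We also have $h^1(\cC(-Z))\le h^1(\cC)$.
Indeed, this may be checked after base change of $E$ to an algebraic closure of $k$.
There the globally generated line bundle $\cO_E(-Z)$ has a section which is invertible at every generic point.
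The resulting map $\cC \to \cC(-Z)$ has cokernel of finite support, so it is surjective on $H^1$.

The long exact sequence of $0 \to \cK(-Z) \to \cK \to \cK|_Z \to 0$ now yields
\[ \chi(\cK|_Z)\ge h^1(\cK(-Z))-h^1(\cK)\ge N(g'-g). \]
By \eqref{eq:chi} this is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Primes of height at most one are covered by normality.
At a prime of height two we localize and complete.
The result is normal by excellence and $\K_1$-regular by Lemma~\ref{lem:complete}, so we may assume that $R$ is as above.
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $2e\le N$.
A Cohen--Macaulay local ring of dimension $d$ and multiplicity $e$ has embedding dimension at most $e+d-1$ \cite{Abhyankar}, so $N\le e+1$.
Hence $e=1$ and $N=2$, and $R$ is regular.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

We reduce to Theorem~\ref{thm:one} by means of the conductor square, following Vorst's treatment of curves.
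Let $B \to C$ be a map of commutative rings sending an ideal $J$ isomorphically onto an ideal of $C$.
Write $\K(B,C,J)$ for the fibre of $\K(B,J) \to \K(C,J)$.
This spectrum is $1$-connective, and there is a natural isomorphism
\begin{equation}\label{eq:GW}
\K_1(B,C,J)\simeq J/J^2\otimes_{C/J}\Omega^1_{(C/J)/(B/J)}
\end{equation}
by \cite{GW}.
If $C=B/J'$ for an ideal $J'$ with $J\cap J'=0$, this group vanishes, and by \cite{GL,Keune} there is a natural isomorphism
\begin{equation}\label{eq:GL}
\K_2(B,C,J)\simeq J/J^2\otimes_{B/(J+J')}J'/J'^2.
\end{equation}

Let $(R,\m,k)$ be a $\K_2$-regular excellent local ring of dimension at most two.
We must show that it is regular.
By induction on the dimension its punctured spectrum is regular, so by Lemma~\ref{lem:complete} we may assume that $R$ is complete.
Since $\NK_1(R)=0$, the ring $R$ is reduced, and we may assume that it has positive dimension.
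Since $\NK_0(R)=0$, it is seminormal \cite{Traverso}.
By Theorem~\ref{thm:one} it is enough to show that $R$ equals its normalization $\widetilde R$.

Suppose that it does not.
The conductor is $\m$-primary, and is a radical ideal of $\widetilde R$ by seminormality.
Hence it equals $\m$, and $k'=\widetilde R/\m$ is a product of fields with $s=\dim_k k'\ge2$.
Apply the above to $R \to \widetilde R$ and its polynomial extensions.
As $k$ and $k'$ are regular and the birelative term is $1$-connective, $\widetilde R$ is $\K_1$-regular.
It is therefore regular by Theorem~\ref{thm:one}.

Now \eqref{eq:GW} gives
\[ 0=\NK_1(R)\simeq\big(\m/\m^2\otimes_{k'}\Omega^1_{k'/k}\big)\otimes_\Z t\Z[t]. \]
The module $\m/\m^2$ is nonzero over each factor of $k'$, so $k'$ is \'etale over $k$.
After a finite \'etale local extension of $R$, which preserves $\K_2$-regularity, we may assume that $k'=k^s$.
Then
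\[ R=R_1\times_k\dots\times_k R_s, \]
where the $(R_i,\m_i)$ are regular local rings of positive dimension.

Put $R'=R_1\times_k R_2$.
If $s>2$, apply \eqref{eq:GW} to the surjection $R \to R'$ and the ideal $\m_1\oplus\m_2$.
The birelative $\K_1$ vanishes, also after adjoining a variable, so $\NK_2(R) \to \NK_2(R')$ is surjective.
Thus $\NK_2(R')=0$ in all cases.
But $R_1$, $R_2$ and $k$ are regular, so \eqref{eq:GL} gives
\[ \NK_2(R')\simeq\m_1/\m_1^2\otimes_k\m_2/\m_2^2\otimes_k tk[t]\ne0. \]
This contradiction completes the proof.

\appendix
\section{A \texorpdfstring{$\K_1$}{K1}-regular threefold}

\subsection{A criterion in characteristic zero}

Let $R$ be a finitely generated $\Q$-algebra.
By \cite[\S4]{CHWW1}, $R$ is $\K_n$-regular if and only if the cofibre of
\begin{equation}\label{eq:crit}
\HH(R/\Q) \to R\Gamma_\cdh(R,\HH)\simeq\bigoplus_{p\ge0}R\Gamma_\cdh(R,\Omega^p)[p]
\end{equation}
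is $(n+1)$-connective.

Suppose that $R=\bigoplus_{t\ge0}H^0(S,\cO(t))$ is the coordinate ring of a smooth, geometrically connected, projectively normal variety $S$ over $\Q$.
The target of \eqref{eq:crit} is then computed by blowing up the vertex, as in \cite{CHWW2}.
The blow-up $Y$ is the total space of $\cO_S(-1)$, and
\begin{equation}\label{eq:cone}
\Fib\big(R\Gamma_\cdh(R,\Omega^p) \to \Omega^p_\Q\big)
\simeq R\Gamma\big(Y,\Omega^p_Y(\log S)(-S)\big).
\end{equation}
The right side is graded by weights $t>0$.
Its weight $t$ part is the cohomology of an extension of $\Omega^{p-1}_S(t)$ by $\Omega^p_S(t)$.

\subsection{Proof of Theorem~\ref{thm:three}}

We may take $F=\Q$.
Indeed, $F$ is a filtered colimit of \'etale extensions of polynomial rings over $\Q$, so base change preserves $\K_1$-regularity.
The other assertions are also stable under base change.

Let $S\subset\mathbf P^5$ be the split quintic del Pezzo surface.
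Its coordinate ring $R=\Q[x_0,\dots,x_5]/I$ is normal and Gorenstein of codimension three, with an isolated singularity.
The ideal $I$ is minimally generated by five Pfaffian quadrics, so $R$ is not a complete intersection at the vertex.

Totaro proved that $H^q(S,\Omega^p_S(t))=0$ for all $p$ and all $q,t>0$ \cite[Thm.~2.1]{Totaro}.
By \eqref{eq:cone}, $H^q_\cdh(R,\Omega^p)=0$ for $q>0$, and $H^0_\cdh(R,\cO)=R$.
By \eqref{eq:crit}, it only remains to show that
\[ \Omega^1_R \to H^0_\cdh(R,\Omega^1) \]
is bijective.

By a theorem of Herzog \cite{Herzog}, the conormal module of a reduced Gorenstein ring of codimension three is maximal Cohen--Macaulay.
In particular $I/I^2$ is torsion-free, so the sequence
\[ 0 \to I/I^2 \to R^{\oplus6} \to \Omega^1_R \to 0 \]
is exact, and $\Omega^1_R$ has depth at least two at the vertex.
If $U$ is the punctured cone, the composite
\[ \Omega^1_R \to H^0_\cdh(R,\Omega^1) \to H^0(U,\Omega^1_U) \]
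is therefore bijective.
The second map is injective by \eqref{eq:cone}, so the first is bijective.

\begin{thebibliography}{CHWW2}

\bibitem[Abh]{Abhyankar} S.~Abhyankar, \emph{Local rings of high embedding dimension}. Amer. J. Math. \textbf{89} (1967).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}. Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[CHW]{CHW} G.~Corti\~nas, C.~Haesemeyer, C.~Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}. J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[CHWW1]{CHWW1} G.~Corti\~nas, C.~Haesemeyer, M.~Walker, C.~Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}. Invent. Math. \textbf{181} (2010).

\bibitem[CHWW2]{CHWW2} G.~Corti\~nas, C.~Haesemeyer, M.~Walker, C.~Weibel, \emph{$K$-theory of cones of smooth varieties}. J. Algebraic Geom. \textbf{22} (2013).

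\bibitem[CMM]{CMM} D.~Clausen, A.~Mathew, M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}. J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[DGM]{DGM} B.~Dundas, T.~Goodwillie, R.~McCarthy, \emph{The local structure of algebraic K-theory}. Springer (2013).

\bibitem[DM]{DM} B.~Dundas, R.~McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}. Ann. of Math. \textbf{140} (1994).

\bibitem[GH]{GH} T.~Geisser, L.~Hesselholt, \emph{On a conjecture of Vorst}. Math. Z. \textbf{270} (2012).

\bibitem[GL]{GL} D.~Guin-Wal\'ery, J.-L.~Loday, \emph{Obstruction \`a l'excision en $K$-th\'eorie alg\'ebrique}. Lecture Notes in Math. \textbf{854} (1981).

\bibitem[Go1]{Goodwillie1} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}. Topology \textbf{24} (1985).

\bibitem[Go2]{Goodwillie2} T.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}. Ann. of Math. \textbf{124} (1986).

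\bibitem[GW]{GW} S.~Geller, C.~Weibel, \emph{$K_1(A,B,I)$}. J. Reine Angew. Math. \textbf{342} (1983).

\bibitem[Her]{Herzog} J.~Herzog, \emph{Ein Cohen--Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul}. Math. Z. \textbf{163} (1978).

\bibitem[HHW]{HHW} C.~Haesemeyer, G.~Henderson-Walshe, \emph{$K_2$-regularity is equivalent to smoothness for toric varieties}. arXiv:2608.27761.

\bibitem[HW]{HW} C.~Haesemeyer, C.~Weibel, \emph{$K_2$-regularity and normality}. arXiv:2501.01567.

\bibitem[Keu]{Keune} F.~Keune, \emph{Doubly relative $K$-theory and the relative $K_3$}. J. Pure Appl. Algebra \textbf{20} (1981).

\bibitem[KST]{KST} M.~Kerz, F.~Strunk, G.~Tamme, \emph{Towards Vorst's conjecture in positive characteristic}. Compos. Math. \textbf{157} (2021).

\bibitem[Lip]{Lipman} J.~Lipman, \emph{Desingularization of two-dimensional schemes}. Ann. of Math. \textbf{107} (1978).

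\bibitem[LT]{LT} M.~Land, G.~Tamme, \emph{On the $K$-theory of pullbacks}. Ann. of Math. \textbf{190} (2019).

\bibitem[She]{Shen} W.~Shen, \emph{On higher Du Bois singularities and $K$-regularity}. arXiv:2504.12402.

\bibitem[SS]{SS} M.~Satriano, W.~Shen, \emph{$K$-regularity for finite quotient singularities}. arXiv:2609.21043.

\bibitem[Tot]{Totaro} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}. Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[Tra]{Traverso} C.~Traverso, \emph{Seminormality and Picard group}. Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970).

\bibitem[TT]{TT} R.~Thomason, T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Birkh\"auser (1990).

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Descent for the $K$-theory of polynomial rings}. Math. Z. \textbf{191} (1986).

\bibitem[Vo1]{Vorst1} T.~Vorst, \emph{Localization of the $K$-theory of polynomial extensions}. Math. Ann. \textbf{244} (1979).

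\bibitem[Vo2]{Vorst2} T.~Vorst, \emph{Polynomial extensions and excision for $K_1$}. Math. Ann. \textbf{244} (1979).

\bibitem[Wei]{Kbook} C.~Weibel, \emph{The $K$-book}. Graduate Studies in Mathematics \textbf{145}, Amer. Math. Soc. (2013).

\end{thebibliography}

\end{document}
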